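\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}}

\begin{document}

\title{Graph Drawings with One Bend and\\ the Fewest Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A drawing of a graph with maximum degree $\Delta$ needs at least $\lceil\frac{\Delta}{2}\rceil$ slopes.
Knauer and Walczak attained this bound for outerplanar graphs with one bend per edge.
We attain it by planar one-bend drawings for all $K_4$-minor-free graphs with $\Delta\geq 3$, and in fact for a larger class of unbounded treewidth.
When crossings are allowed, we attain it for \emph{every} graph with $\Delta\geq 5$, which settles a question left open by Knauer and Walczak.
Both results hold for an arbitrary prescribed set of slopes.
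\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and $\Delta$ stands for the maximum degree.
In a \emph{one-bend drawing}, vertices are distinct points, and each edge joins its ends by one segment or by two segments meeting at a \emph{bend}.
No edge may contain a third vertex or the bend of another edge.
The \emph{one-bend slope number} of a graph is the least number of slopes taken by the segments of such a drawing.
Restricting to drawings without crossings gives the \emph{planar one-bend slope number}.

A set of $s$ slopes determines $2s$ cyclically ordered \emph{directions}.
The direction in which an edge leaves a vertex is its \emph{port} at that vertex.
The edges at a vertex have distinct ports, so both parameters are at least $\lceil\frac{\Delta}{2}\rceil$.

\subsection{Results}

The main theorem of Knauer and Walczak~\cite{KW} states that any $\lceil\frac{\Delta}{2}\rceil$ slopes suffice for an outerplanar one-bend drawing of an outerplanar graph with $\Delta\geq 3$.
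We extend this optimal bound in two ways.

First, we keep the drawings planar.
Call a graph \emph{loose} if it is planar and, in each subdivision of $K_4$ that it contains, all six edges of $K_4$ are subdivided.
All $K_4$-minor-free graphs, that is, all partial $2$-trees, are loose.
So are the planar graphs in which no cycle has a chord, and these have unbounded treewidth.
We prove that any $\lceil\frac{\Delta}{2}\rceil$ slopes suffice for a planar one-bend drawing of a loose graph with $\Delta\geq 3$ (Theorem~\ref{thm:loose}).
Outerplanar graphs receive outerplanar drawings, so this contains the theorem of~\cite{KW}.
The excluded minor $K_4$ cannot be replaced by any other $3$-connected graph, since $\frac{2}{3}\Delta-1$ slopes may then be necessary (Proposition~\ref{prop:lower}).

Second, we allow crossings and drop all structural assumptions.
Dujmovi\'c, Suderman and Wood~\cite{DSW} bounded the one-bend slope number by $\Delta+1$.
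Knauer and Walczak~\cite{KW} lowered this to $\lceil\frac{\Delta}{2}\rceil+1$ and left open whether the extra slope is ever needed when $\Delta\geq 5$.
We prove that it is not: every graph with $\Delta\geq 5$ has one-bend slope number exactly $\lceil\frac{\Delta}{2}\rceil$ (Theorem~\ref{thm:general}).
This fails for $\Delta=4$.

\subsection{Related Results: Planar Drawings with Bends}

The work closest to Theorem~\ref{thm:loose} is due to Di Giacomo, Liotta and Montecchiani~\cite{DLM}.
They obtained $\lceil\frac{\Delta}{2}\rceil$ slopes for two subclasses of $2$-connected series-parallel graphs, the reduced and the flat ones, and $\lceil\frac{\Delta}{2}\rceil+1$ slopes for these subclasses without $2$-connectivity.
For arbitrary series-parallel graphs their bound is $\Delta$.
They asked whether it is tight and whether it extends to partial $2$-trees.

Angelini, Bekos, Liotta and Montecchiani~\cite{ABLM} then showed that any $\Delta-1$ slopes suffice for all planar graphs with $\Delta\geq 4$.
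Keszegh, Pach and P\'alv\"olgyi~\cite{KPP} had constructed planar graphs that need $\frac{3}{4}(\Delta-1)$ slopes with one bend per edge, and had reached $\lceil\frac{\Delta}{2}\rceil$ slopes for $\Delta\geq 5$ with two bends per edge.
Bekos, Katsanou, Kindermann and Pavlidi~\cite{BKKP} study how many slopes are needed for polynomial area.
We make no attempt to control the area.

\subsection{Related Results: Two and Three Slopes}

Tayu, Nomura and Ueno~\cite{TNU} found planar orthogonal one-bend drawings of series-parallel graphs with $\Delta\leq 4$.
With crossings allowed, Felsner, Kaufmann and Valtr~\cite{FKV} characterized the graphs having orthogonal one-bend drawings by a density condition.
No $4$-regular graph has one, because an edge leaving a rightmost vertex to the right cannot be completed.
Aziza and Biedl~\cite{AB} studied the total number of bends in three-slope drawings of graphs with $\Delta\leq 6$, including $K_7$.

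\section{Series-Parallel Graphs and Loose Graphs}

This section is devoted to the following result.

\begin{theorem}\label{thm:loose}
Let\/ $S$ be any set of\/ $s\geq 2$ slopes.
Every loose graph with\/ $\Delta\leq 2s$ has a planar one-bend drawing with slopes in\/ $S$.
If the graph is outerplanar, then the drawing can be chosen outerplanar.
\end{theorem}

From~\cite{KW} we borrow the idea of bending an edge close to a vertex and continuing it in one of two consecutive directions.
We combine it with an incremental construction along the outer face, in the manner of canonical orderings~\cite{ABLM,Kant}.

Let $B$ be a $2$-connected plane graph, and let $z$ be an \emph{outer} vertex, that is, one on the outer face.
A \emph{shelling of $B$ from $z$} is a sequence of subgraphs $B_0\subset\cdots\subset B_t=B$ such that
\begin{itemize}
\item $B_0$ is a cycle through $z$,
\item $B_i$ arises from $B_{i-1}$ by adding an \emph{ear}: a path of length at least $2$ that joins two distinct vertices of $B_{i-1}$ and otherwise lies in the outer face of $B_{i-1}$.
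\end{itemize}
Note that every inner face of $B_i$ is a face of $B$.

\begin{lemma}\label{lem:shelling}
Let\/ $B$ be a\/ $2$-connected loose plane graph with an outer vertex\/ $z$.
Then\/ $B$ can be re-embedded, with all outer vertices remaining outer, so that it has a shelling from\/ $z$.
\end{lemma}

\begin{proof}
If ears of length $1$ are allowed, then such a sequence exists in the given embedding.
Indeed, start with the boundary of an inner face at $z$, and always add an ear that encloses an inclusion-minimal new region.
By $2$-connectivity, an ear is available as long as $B_i\neq B$, and a minimal region is a face of $B$.

We use induction on the number of edges.
If the sequence above has no ear of length $1$, we are done.
Otherwise, let $uv$ be such an ear.
The graph $B-uv$ is loose and $2$-connected.
By induction, it has an embedding with a shelling $B'_0\subset B'_1\subset\cdots$ from $z$ in which all outer vertices of $B$ are outer.
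Let $i$ be least with $u,v\in B'_i$.

If $i=0$, draw $uv$ inside $B'_0$.
Start the new shelling with a cycle of $B'_0+uv$ through $uv$ and $z$, and use the rest of $B'_0$ as the first ear.

Now let $i\geq 1$, and let $P$ be the $i$th ear, with ends $a$ and $b$.
We may assume that $v$ is an interior vertex of $P$.
Suppose that $u\notin P$, so that $a,b,u$ are distinct vertices of $B'_{i-1}$.
In the original embedding of $B$, the interiors of $P$ and of $uv$ lie in a single face of the $2$-connected subgraph $B'_{i-1}$.
The cycle bounding this face contains $a$, $b$ and $u$.
Together with $P$ and $uv$, it forms a subdivision of $K_4$ in which $uv$ is not subdivided, a contradiction.

Hence $u\in P$.
Draw $uv$ in the inner face closed by $P$, and replace $P$ by two ears: first $P$ with its subpath from $u$ to $v$ shortcut by $uv$, and then that subpath.
The first ear has $v$ as an interior vertex, and the second has length at least $2$ because $B$ is simple.
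In both cases the outer face is unchanged.
\qed
\end{proof}

\begin{lemma}\label{lem:block}
Let\/ $B$ be a plane graph with\/ $\Delta\leq 2s$ that has a shelling from a vertex\/ $z$ of degree\/ $k\leq 2s-2$.
Let\/ $I$ be a set of\/ $k$ consecutive directions.
Then\/ $B$ has a planar one-bend drawing with slopes in\/ $S$ that respects the embedding and has the following properties:
\begin{enumerate}
\item[(a)] the ports at\/ $z$ form\/ $I$, and the rays from\/ $z$ in the other directions meet the drawing only at\/ $z$;
\item[(b)] the unused directions at each vertex are consecutive, and at an outer vertex they point into the outer face;
\item[(c)] if\/ $k=2$, $d\in I$, and\/ $r\neq z$ is an outer vertex of degree less than\/ $2s$, then some segment leaving\/ $r$ in an unused direction, followed by a ray in direction\/ $d$, meets the drawing only at\/ $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
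Apply an orientation-preserving affine map that turns two consecutive directions in the middle of $I$ into \emph{up} and \emph{right}.
The other directions are then \emph{left}, \emph{down}, $s-2$ directions between left and up, and $s-2$ directions between right and down.
As $k\leq 2s-2$, neither left nor down belongs to $I$.

For a point $p$, let $Q(p)=p+[0,\infty)^2$.
A point $p$ of a partial drawing is \emph{exposed} if $Q(p)$ contains no other point of that drawing.
Of two exposed points, one lies strictly above and strictly to the left of the other.
Our partial drawings are finite unions of segments and rays, and a segment or ray that misses $Q(p)$ has positive distance from it.

A \emph{fan} at a point $x$ consists of segments, called \emph{stubs}, that leave $x$ in directions other than left and down.
We require that their free ends, called \emph{tips}, move strictly rightwards and strictly downwards when read clockwise from the direction left.
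Fans exist for every choice of directions.
Indeed, take unit stubs up and right, add the others one by one towards left and towards down, each sufficiently long, and discard the unwanted ones.

For a tip $p$, the quadrant $Q(p)$ avoids $x$ and lies in the convex angle at $x$ spanned by the stub $xp$ and the directions up and right.
Every other stub in this angle lies entirely below $p$ or entirely to the left of $p$.
Thus all tips are exposed in the fan, even after we add the rays from $x$ going left and down.
If the fan uses exactly the directions of $I$, we may add the rays in all other directions as well.

Attach $2s-\deg x$ dummy pendant edges in the outer face to each outer vertex $x\neq z$.
Regard $B_0$ as an ear added to $B_{-1}=\{z\}$.
At stage $i$, call an edge \emph{pending} if it is not in $B_i$ but has an end in $B_i$; dummy edges are included.
A pending edge has exactly one end in $B_i$, since ears have length at least $2$.
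List the pending edges clockwise around $B_i$, starting at the angle of $z$ in the outer face of $B$.
We maintain the following invariant.
\begin{quote}
The graph $B_i$, one stub for each pending edge, and the rays from $z$ in the directions outside $I$ are drawn without crossings.
All tips are exposed, and their left-to-right order agrees with the list.
\end{quote}
For $i=-1$, a fan at $z$ with directions $I$ establishes the invariant.

The next ear closes an inner face of $B$, so its two end edges are consecutive in the list.
Let $p$ and $q$ be their tips, in this order, and let $x_1,\ldots,x_m$ be the interior vertices of the ear in the corresponding order.
Let $c$ be the upper right corner of the axis-parallel rectangle spanned by $p$ and $q$.
The quadrant $Q(c)$ misses the drawing, and hence so does $Q'=Q(c-(\epsilon,\epsilon))$ for sufficiently small $\epsilon>0$.
Put
\[
x_j=c-\tfrac{\epsilon}{m}\,(m-j,\;j-1)\qquad(1\leq j\leq m).
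\]
Join $p$ to $x_1$ horizontally, join $x_j$ to $x_{j+1}$ by going down and then right, and join $x_m$ to $q$ vertically.
Each edge of the ear now has at most one bend.
The new segments lie in $Q(p)\cup Q'\cup Q(q)$, so they create no crossing, and $x_1,\ldots,x_m$ are exposed.
They also lie in the rectangle spanned by $p$ and $q$.
All other tips are above $p$ or to the right of $q$, so they stay exposed.

Each $x_j$ now uses the ports left and down and has at most $2s-2$ further edges.
Draw these as a fan, using the directions that immediately follow left in clockwise order.
Apart from the two segments at $x_j$, the drawing has positive distance from $Q(x_j)$.
Moreover, $x_j$ has positive distance from the quadrants of the other tips and of the other new vertices.
Hence sufficiently small fans restore the invariant.

At the end, delete the auxiliary rays and the dummy stubs.
The drawing has the prescribed cyclic order of edges at each vertex.
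It also has the prescribed outer face, because the outer angle of $z$ contained the rays.
Properties (a) and (b) hold by construction.
For (c), note that $I$ consists of up and right, so a dummy stub at $r$ can be continued in direction $d$ inside the quadrant of its tip.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:loose}]
We may assume that the graph $G$ is connected and has an edge.
It has a vertex $r_0$ of degree at most $2$.
Indeed, consider an end-block that is neither an edge nor a cycle.
By Lemma~\ref{lem:shelling}, it has a shelling from its cut vertex (from any vertex if it has none), and the interior vertices of the last ear have degree $2$.

The \emph{root} of a block $B$ is its vertex $r$ closest to $r_0$.
We have $\deg_B r\leq 2s-1$.
If equality holds, then $r\neq r_0$, and $r$ has exactly one edge $pr$ outside $B$, which is a block with root $p$.
In this case we merge $B$ and $pr$ into one \emph{piece} with root $p$.
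Every remaining block is a piece by itself.

We claim that a piece whose root has degree $k$ in it can be drawn with properties (a) and (b), with the root in place of $z$, for any set $I$ of $k$ consecutive directions.
This is clear for a single edge.
Embed each $2$-connected block with its root on the outer face, and with all vertices on the outer face if $G$ is outerplanar.
If the block is a piece by itself, then Lemmas~\ref{lem:shelling} and~\ref{lem:block} prove the claim.

Consider a merged piece $B+pr$, with $I=\{d\}$.
Apply Lemma~\ref{lem:shelling} to get a shelling of $B$ from $r$.
Its last ear contains an outer vertex $z\neq r$ of degree $2$ in $B$.
Apply the lemma again to get a shelling from $z$ in which $r$ is still outer.
By Lemma~\ref{lem:block}(c), we can draw $B$ together with a segment from $r$ followed by a ray in direction $-d$.
Place $p$ so far along this ray that the rays from $p$ in the directions other than $d$ miss $B$ and the segment.
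This proves the claim.

Now start with the point $r_0$ and add the pieces in order of the distance of their roots from $r_0$.
By (b), the pieces with root $x$ can be given disjoint sets of consecutive directions unused at $x$.
Scale each new piece towards $x$ until it lies in a disc that meets the current drawing only in segments leaving $x$.
By (a), no crossing arises.
If $G$ is outerplanar, then each piece is drawn outerplanar and, by (b), is inserted into the outer face, so the whole drawing is outerplanar.
\qed
\end{proof}

\section{Planar Graphs with Other Excluded Minors}

The next proposition shows that $K_4$ is the only $3$-connected graph whose exclusion as a minor guarantees $\lceil\frac{\Delta}{2}\rceil$ slopes.
The angle count in its proof comes from~\cite{KPP} and is also used in~\cite{KW}.

\begin{proposition}\label{prop:lower}
For every\/ $\Delta\geq 4$, some planar graph with maximum degree\/ $\Delta$ has no\/ $3$-connected minor other than\/ $K_4$ and has planar one-bend slope number at least\/ $\frac{2}{3}\Delta-1$.
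\end{proposition}

\begin{proof}
Let $t=\lfloor\frac{\Delta}{2}\rfloor$.
Take $K_{2,2t}$ with classes $\{a,b\}$ and $\{c_1,c'_1,\ldots,c_t,c'_t\}$, and join each $c_i$ to $c'_i$ by $\Delta-2$ new paths of length $2$.
This planar graph is a subgraph of a graph obtained by gluing triangles and copies of $K_4$ along edges.
Hence it has no $3$-connected minor other than $K_4$.

Consider a planar one-bend drawing with $s$ slopes.
The new paths between $c_i$ and $c'_i$ lie in the only face of $K_{2,2t}$ incident to both vertices.
This is the outer face for at most one $i$; if there is such an $i$, delete $c_i$, $c'_i$ and these paths.
What remains is bounded by a $4$-cycle in which $a$ and $b$ have degree at least $\Delta-3$ and the other two vertices have degree $\Delta$.
The cycle is drawn as a simple polygon whose corners are these four vertices and $\beta\leq 4$ bends.

Measure angles by counting sectors between consecutive directions.
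At a corner with interior angle $\alpha$, the boundary turns by $s-\alpha$, and the total turn is $2s$.
So the interior angles sum to $(\beta+2)s$.
They are at least $1$ at a bend and at least the degree minus $1$ at a vertex.
Therefore $4\Delta-10\leq 2s+\beta(s-1)\leq 6s-4$.
\qed
\end{proof}

\section{General Graphs}

We now allow crossings.

\begin{theorem}\label{thm:general}
Let\/ $S$ be any set of\/ $s\geq 3$ slopes.
Every graph with\/ $\Delta\leq 2s$ has a one-bend drawing with slopes in\/ $S$.
In particular, every graph with\/ $\Delta\geq 5$ has one-bend slope number\/ $\lceil\frac{\Delta}{2}\rceil$.
\end{theorem}

Knauer and Walczak~\cite{KW} put the vertices on a line and route the edges on its two sides.
We start from the same picture, with a vertical line whose slope is not in $S$.
Without a spare slope, a vertex of degree $2s$ then needs two neighbors above it and two below it.
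We gather the vertices that lack such neighbors into clusters, whose internal edges use up the offending ports.

Fix an ordered partition $(X_1,\ldots,X_t)$ of the vertex set, thought of as running from top to bottom.
An edge within a part is \emph{internal}.
An edge $uv$ with $u$ in an earlier part than $v$ is \emph{external}; it is a \emph{down-edge} of $u$ and an \emph{up-edge} of $v$.
We use the following kinds of parts.
\begin{itemize}
\item A \emph{singleton} is one vertex with at least two up-edges and at least two down-edges.
\item A \emph{low chain} is a part $\{x_1,\ldots,x_m\}$ with $m\geq 2$ whose internal edges and down-edges together are the edges of the path $x_1\ldots x_m$ and two further edges, $e$ at $x_1$ and $e'\neq e$ at $x_m$.
Each of $e,e'$ is external or a chord of the path.
For chords we write $e=x_1x_i$ and $e'=x_mx_j$.
\item A \emph{low clique} induces $K_4$ and has no down-edges.
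\item \emph{High chains} and \emph{high cliques} are defined likewise, with up-edges in place of down-edges.
\end{itemize}

A \emph{bicycle} is a connected graph with minimum degree at least $2$ and with one more edge than vertices.
It consists of two cycles joined by a path, possibly of length $0$, or of three internally disjoint paths between two vertices.
In the latter case at least two of the paths have interior vertices.
In either case, a bicycle is a Hamiltonian path together with one chord at each end.

\begin{lemma}\label{lem:partition}
For\/ $s\geq 3$, every connected\/ $2s$-regular graph\/ $G\neq K_7$ has an ordered partition into singletons, chains and cliques.
\end{lemma}

\begin{proof}
Call a graph \emph{good} if all its vertices have degree at least $2$ and none of its components is a cycle.
We remove the parts one by one so that the remaining graph stays good.
Let $M$ be a component of that graph.
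Degrees refer to $M$, so a vertex $v$ has $2s-\deg v$ edges to earlier parts.
We need an admissible next part $X$ such that $M-X$ is good.
If $M$ is a bicycle or $K_4$, take $X=V(M)$, which is a low chain or a low clique.
Otherwise, use the first case below that applies.

\step{Case 1: some cycle has one vertex $a$ of degree $3$ and all others of degree $2$}
Follow the third edge at $a$ through vertices of degree $2$ until a vertex $b$ of larger degree is reached.
The cycle and the vertices passed before $b$ form a low chain $X$ with one chord.
The graph $M-X$ is connected and has minimum degree at least $2$.
It is not a cycle, because $M$ is not a bicycle.

\step{Case 2: some vertex has degree $2$}
Let $X$ be a maximal path of such vertices.
It is a singleton or a low chain.
As Case~1 does not apply, $M-X$ has minimum degree at least $2$.
A cycle component of $M-X$ would be joined to $X$ either by one edge, giving Case~1, or by two edges, making $M$ a bicycle.

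\step{Case 3: some vertex $v$ has degree at most $2s-2$}
Take $X=\{v\}$ unless $M-v$ has a cycle component $C$.
In that event all vertices of $C$ have degree $3$ and are adjacent to $v$, and we take $X=\{w\}$ for some $w\in C$.
The graph $M-w$ is connected, has minimum degree at least $2$, and contains a triangle.
It is not a triangle, because $M\neq K_4$.

\step{Case 4: some vertex has degree $2s-1$}
By parity, there are at least two such vertices.
Let $X$ be a shortest path joining two of them.
Its interior vertices have degree $2s$, so it is a high chain.
A vertex outside $X$ has at most three neighbors in $X$, and at most two if its degree is $2s-1$, since otherwise there would be a shorter path.
So $M-X$ has minimum degree at least $2s-3\geq 3$.

\smallskip
In the remaining cases $M$ is $2s$-regular, and thus $M=G$.

\step{Case 5: $G$ contains $K_4$}
Take it as a high clique $X$.
Then $G-X$ has minimum degree at least $2s-4\geq 2$.
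If it has a cycle component, then $s=3$ and every vertex of the cycle is adjacent to all of $X$.
This forces $G=K_7$.

\step{Case 6: $G$ contains no $K_4$}
Let $X$ be a smallest vertex set spanning more edges than vertices, say $m$ vertices and $f$ edges.
By minimality, $G[X]$ is connected, its minimum degree $\delta$ is at least $2$, and $f-\delta\leq m-1$.
If $\delta\geq 3$, then $f\geq\delta m/2$ yields $m\leq 4$ and so $G[X]=K_4$.
Hence $\delta=2$ and $f=m+1$.
Thus $G[X]$ is a bicycle, and $X$ is a high chain.

It suffices to show that no vertex $w\notin X$ has four neighbors in $X$, for then $G-X$ has minimum degree at least $3$.
If $m=4$, such a vertex would create a $K_4$.
Let $m\geq 5$, and let $D$ be the set of vertices of degree $2$ in $G[X]$, so that $|D|\geq m-2\geq 3$.
If two vertices of $D$ are adjacent, or are not both adjacent to $w$, then replacing them by $w$ gives $m-1$ vertices spanning at least $m$ edges, contrary to minimality.
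So $D$ is independent, which forces $G[X]=K_{2,3}$, and $w$ is adjacent to all three vertices of $D$.
But then $w$, a fourth neighbor of $w$ in $X$, and two vertices of $D$ span five edges, again contrary to minimality.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:general}]
Every graph with $\Delta\leq 2s$ is a subgraph of a $2s$-regular graph, and components can be drawn far apart.
So let $G$ be connected and $2s$-regular.

We will give the edges at each vertex distinct ports.
An edge $uw$ with non-parallel ports $d$ at $u$ and $d'$ at $w$ can be drawn exactly when the two rays cross.
This means that $w-u$ lies in the open convex cone spanned by $d$ and $-d'$, which we call the \emph{cone} of $uw$.
The condition is stable under small perturbations.
A few edges will have opposite ports and will be drawn straight.

A \emph{track} is a line through a vertex with slope in $S$.
Call a drawing \emph{generic} if
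\begin{itemize}
\item[(G1)] any two vertices consecutive on a track are joined by a straight edge,
\item[(G2)] every point lying on three tracks is a vertex.
\end{itemize}
By (G1), the ray along a port contains another vertex only if the port belongs to a straight edge ending at the first such vertex.
Hence no edge contains a third vertex, and two segments on the same track share at most a vertex.
A bend lies on two tracks, so by (G2) it lies on no other edge.
It is therefore enough to construct a generic drawing.

\step{Step 1: the graph $K_7$}
Here $s=3$.
After an affine map, the directions are the multiples of $60^\circ$.
Measure angles in units of $60^\circ$, modulo $6$.
Put a vertex $o$ at the origin and vertices $v_j$, $j\in\mathbb{Z}_6$, on the unit circle at angles $j+\frac14$.
Use the following ports.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
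\text{edge }uw & \text{port at }u & \text{port at }w & \text{angle of }w-u\\\hline
v_jv_{j+1} & j+2 & j+1 & j+\frac{9}{4}\\
v_jv_{j+2} & j+1 & j & j+\frac{11}{4}\\
v_jv_{j+3},\ j\text{ odd} & j+5 & j & j+\frac{13}{4}\\
v_jo,\ j\text{ odd} & j+3 & j+2 & j+\frac{13}{4}\\
v_jo,\ j\text{ even} & j+5 & j & j+\frac{13}{4}
\end{array}
\]
Every vertex uses each direction once, and in each row $w-u$ lies in the cone of $uw$.
A small perturbation makes the drawing generic.
From now on $G\neq K_7$, and $(X_1,\ldots,X_t)$ is a partition given by Lemma~\ref{lem:partition}.

\step{Step 2: internal edges}
Choose affine coordinates in which no slope of $S$ is vertical, $\lfloor\frac{s}{2}\rfloor$ slopes are positive, and $\lfloor\frac{s}{2}\rfloor$ are negative.
For odd $s$, the remaining slope is horizontal.
Name the directions pointing leftwards $L_1,\ldots,L_s$ and those pointing rightwards $R_1,\ldots,R_s$, both from top to bottom.
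Thus $-L_a=R_{s+1-a}$.
The directions $L_1,R_1$ point upwards.
So do $L_2,R_2$ if $s\geq 4$, and they are horizontal if $s=3$.

In a high chain, we use these ports:
\begin{itemize}
\item the edge $x_hx_{h+1}$ has $R_1$ at $x_h$ and $L_1$ at $x_{h+1}$,
\item a chord $e=x_1x_i$ has $L_1$ at $x_1$ and $L_2$ at $x_i$,
\item a chord $e'=x_mx_j$ has $R_1$ at $x_m$ and $R_2$ at $x_j$.
\end{itemize}
Put $x_h$ at $(h,y_h)$, with all $y_h$ close to $0$.
Require $y_i>y_1$ if $e$ is a chord, and $y_j>y_m$ if $e'$ is a chord.
These requirements are compatible because $e\neq e'$.
The two rays of every internal edge then cross.

Treat a high clique as a path $x_1x_2x_3x_4$ with chords $x_1x_3$ and $x_4x_2$, taking $y_1=y_4<y_2,y_3$.
Its last edge $x_1x_4$ gets $R_2$ at $x_1$ and $L_2$ at $x_4$.
This edge has a bend if $s\geq 4$ and is straight if $s=3$.

Low parts are drawn symmetrically, with indices $s,s-1$ in place of $1,2$.
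A small perturbation, fixing the ends of the straight edge if there is one, makes the drawing of each part generic.
We are still free to reverse the numbering of a chain and to choose the numbering of a clique.

\step{Step 3: sides of external edges}
Let $A$ be the bipartite graph with classes $\{v^\uparrow\colon v\in V(G)\}$ and $\{v^\downarrow\colon v\in V(G)\}$, in which a down-edge $uv$ of $u$ joins $u^\downarrow$ to $v^\uparrow$.
All degrees in $A$ are at most $2s-2$.
We will declare each edge of $A$ \emph{left} or \emph{right}, so that at each node the two numbers differ by at most one.
Each node of odd degree then has a \emph{surplus} on one side.
Our aim is that each vertex has $s$ edges on either side, with internal edges counted according to their ports.
In each chain, we also want $e$ to be left and $e'$ to be right whenever they are external.

To express these demands, we join the nodes of odd degree in pairs by \emph{links}.
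\begin{itemize}
\item In a low chain, $e$ demands a left surplus at $x_1^\downarrow$ if it is external, and a right surplus at $x_i^\uparrow$ if it is a chord.
Similarly, $e'$ demands a right surplus at $x_m^\downarrow$ or a left surplus at $x_j^\uparrow$.
If both are chords and $i=j$, the demands cancel and the chain has no odd node.
Otherwise these two nodes are its only odd nodes, and we link them.
Since the numbering can be reversed, it suffices that the surpluses are opposite if the two nodes lie in the same class of $A$, and equal if they do not.
High chains are symmetric.
\item A clique has four odd nodes, all in the same class.
Pair them by two links.
It suffices that linked nodes have opposite surpluses, for then we can name the two vertices with left surplus $x_1$ and $x_2$.
\item For a singleton $v$, the degrees of $v^\uparrow$ and $v^\downarrow$ have the same parity.
If they are odd, we link the two nodes and would like opposite surpluses.
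\end{itemize}

Add the links to $A$, which makes all degrees even, and subdivide once each link that asks for opposite surpluses.
A component with no link of a singleton is now bipartite, so it has an even number of edges.
In each component with an odd number of edges, undo the subdivision of the link of one singleton, and call that singleton \emph{defective}.
Now declare the edges left and right alternately along an Euler tour of each component.
Every node gets equally many edges of either side.
Consequently, in $A$, the ends of a subdivided link have opposite surpluses, and the ends of any other link have equal surpluses.

All demands are thus met, except that a defective vertex $v$ has equal surpluses at $v^\uparrow$ and $v^\downarrow$.
Each component of $A$ contains $v^\downarrow$ for at most one defective $v$.

\step{Step 4: ports of external edges}
By K\H{o}nig's theorem~\cite{Konig}, a bipartite graph with maximum degree at most $s-1$ has a proper edge-coloring with $s-1$ colors.
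Color the left edges of $A$ properly with $1,\ldots,s-1$, and do the same, separately, for the right edges.

At each vertex, give the $p$ left up-edges the ports $L_1,\ldots,L_p$ in increasing order of color.
At each non-defective vertex, give the $q$ left down-edges the ports $L_{s-q+1},\ldots,L_s$, again in increasing order of color.
Treat right edges in the same way.
By Step~3, no port is used twice.
An edge of color $c$ gets an index $b\leq c$ at its lower end and an index $a\geq c+1$ at its upper end.
Seen from the upper end, the cone of a left edge is spanned by $L_a$ and $R_{s+1-b}$, and that of a right edge by $R_a$ and $L_{s+1-b}$.
Since $a>b$, this cone contains the downward vertical direction.

Now let $v$ be defective, say with both surpluses on the right; the other case is symmetric.
Then $v$ has $k$ left and $k+1$ right down-edges, where $1\leq k\leq s-2$.
Its up-edges leave the ports $L_{s-k},\ldots,L_s$ and $R_{s-k+1},\ldots,R_s$ free.
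Before assigning any ports, we permute the colors of the left edges in the component of $v^\downarrow$ so that the left down-edges of $v$ have colors $1,\ldots,k$.
This can be done for all defective vertices at once, as the components are distinct.
Give these edges the ports $L_{s-k},\ldots,L_{s-1}$ in order of color.
One right down-edge, the \emph{special} edge chosen in Step~5, gets $L_s$.
The other $k$ get $R_{s-k+1},\ldots,R_s$ in order of color.
Whichever edge is special, all other down-edges of $v$ again satisfy $a>b$.

\step{Step 5: placing the parts}
We place $X_t,X_{t-1},\ldots,X_1$ in turn and keep the drawing generic.
If the next part is not a defective vertex, translate its drawing far above everything drawn so far.
For each of its down-edges $uw$, the vector $w-u$ is then almost vertical and lies in the cone of $uw$.
The suitable translations form an open set.
We choose one for which no new track passes through a crossing of old tracks, and vice versa.
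This preserves (G1) and (G2).

Let the next part be a defective vertex $v$ as in Step~4.
Let $\Sigma$ be the open angle between $L_{s-1}$ and $L_s$.
The cone of a left down-edge of $v$ contains $\Sigma$ and $L_s$, because $a\leq s-1$.
So does the cone of a non-special right down-edge with $b\geq 2$.

Suppose first that all right down-edges of $v$ have $b\geq 2$.
Declare any of them special.
Its cone is spanned by $L_s$ and $L_{s+1-b}$, so it contains $\Sigma$ too.
Place $v$ so far away that $w-v\in\Sigma$ for every vertex $w$ already drawn, choosing the position generically as before.

Otherwise, some right down-edges $vw$ have the port $R_1=-L_s$ at $w$.
By (G1), the rays along these ports contain no further vertices, and so they lie on distinct parallel lines.
Declare special the edge whose ray lies on the highest of these lines.
Place $v$ far along this ray and draw the special edge straight.
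For every other down-edge $vw'$, the direction of $w'-v$ tends to $L_s$ as $v$ moves away.
This settles the left edges and the right edges with $b\geq 2$.
For a right edge with $b=1$, the vertex $w'$ lies below the chosen line.
Hence $w'-v$ lies strictly between $L_s$ and the downward vertical, and thus in the cone of $vw'$.
Finally, for all but finitely many positions of $v$ on the ray, the other $s-1$ tracks through $v$ avoid all crossings of old tracks.
Such a position preserves (G1) and (G2), which completes the construction.
\qed
\end{proof}

Theorem~\ref{thm:general} determines the one-bend slope number whenever $\Delta\geq 5$.
For planar drawings, Theorem~\ref{thm:loose} gives a sufficient condition only.
It remains open to characterize the planar graphs whose planar one-bend slope number is $\lceil\frac{\Delta}{2}\rceil$.

\end{document}
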